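\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\dd}{{\mathrm d}}

\begin{document}

\title{A short proof of Gabber's presentation lemma over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentation lemma of Deshmukh, Hogadi, Kulkarni and Yadav. It needs no fiber-wise dense compactification, and it passes to a Nisnevich neighbourhood only on the base.
\end{abstract}

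\maketitle

\section{Introduction}

Gabber's presentation lemma says that, along a closed subscheme of positive codimension, a smooth variety looks locally like an affine line over a base on which the subscheme is finite. It is due to Gabber \cite{gabber} over infinite fields (see \cite{colliot} for a detailed account) and to Hogadi and Kulkarni \cite{hk} over finite fields. Schmidt and Strunk \cite{ss} obtained a version over Dedekind domains with infinite residue fields, and Deshmukh, Hogadi, Kulkarni and Yadav \cite[Theorem 1.1]{dhky} extended it to noetherian domains with infinite residue fields. This paper gives a simpler proof of the last result, in the following stronger form.

\begin{theorem}\label{main}
Let $S=\Spec R$ with $R$ noetherian, and let $s\in S$ have infinite residue field. Let $X$ be a smooth $S$-scheme of relative dimension $d$, let $Z\subset X$ be a closed subscheme with $\dim Z_s<d$, and let $z$ be a closed point of $Z_s$. After a base change to a Nisnevich neighbourhood of $s$, and after shrinking $X$ to a Zariski neighbourhood of $z$, one can find an $S$-morphism $\Phi=(\Psi,\nu):X\to\A^{d-1}_S\times_S\A^1_S$ and open subsets $V\subset\A^{d-1}_S$ and $U\subset\Psi^{-1}(V)$, with $z\in U$, for which
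\begin{enumerate}
\item $Z\cap U=Z\cap\Psi^{-1}(V)$;
\item $\Psi|_Z:Z\to\A^{d-1}_S$ is finite;
\item $\Phi|_U:U\to\A^d_S$ is \'etale;
\item $\Phi|_{Z\cap U}:Z\cap U\to\A^1_V$ is a closed immersion;
\item $\Phi^{-1}(\Phi(Z\cap U))\cap U=Z\cap U$ as schemes.
\end{enumerate}
\end{theorem}

Here a Nisnevich neighbourhood of $s$ is an affine \'etale $S$-scheme with a point $s'$ over $s$ such that $k(s')=k(s)$. The fibers over $s'$ and $s$ are the same, so we keep the names $s$ and $z$ after base change. The new $X$ is a Nisnevich neighbourhood of $z$ in the old one. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{dhky}, which is the geometric input for the stable $\A^1$-connectivity theorem of that paper.

Short proofs are already known for statements with a weaker conclusion, and these need no hypothesis on residue fields. Druzhinin \cite{druzhinin} treats the henselization of $X$ at $z$. Bouis and Kundu \cite[Corollary 2.2]{bk} take the lemma over a field as given and lift it to an arbitrary base. They obtain finiteness of $Z$ over an \'etale neighbourhood of a point of $\A^{d-1}_S$, which then takes the place of $V$. This suffices for many applications, but it gives neither (2) nor an open subset $V$ of affine space.

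The difficult part of Theorem \ref{main} is (2). In \cite{ss} and \cite{dhky} it comes from a projective closure with controlled fibers, constructed by the method of Levine \cite{levine} and Kai \cite{kai} (see also \cite{dhky2}). That method uses a blowup to fiber the scheme in curves, and localizes the base of this fibration in the Nisnevich topology to find a divisor finite over it. It then compactifies the new base by induction, and assembles the pieces by Stein factorization.

We choose the divisor first and apply induction to the divisor itself. It is then already finite over an affine space, and one application of Lemma \ref{step} over that affine space supplies the last coordinate. This is carried out in Section \ref{normalization}. In Section \ref{presentation} we perturb the resulting finite map into general position and finish as Gabber does. We do not assume the presentation lemma over a field. Apart from basic facts on dimension and on proper and \'etale morphisms, we use two textbook results.
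\begin{itemize}
\item[(A)] The cohomology groups of a coherent sheaf on a projective scheme over a noetherian ring $R$ are finite $R$-modules \cite[Theorem III.5.2]{hartshorne}.
\item[(B)] Let $B$ be a finitely generated $R$-algebra, and let $z\in\Spec B$ be an isolated point of the fiber over $s\in\Spec R$. After base change to a Nisnevich neighbourhood of $s$, we have $B=B'\times B''$ with $B'$ finite over $R$ and $z\in\Spec B'$ \cite[Tag 00UJ]{stacks}.
\end{itemize}

\section{Local Noether normalization}\label{normalization}

This section proves the result which replaces the compactification theorem \cite[Theorem 2.1]{dhky}. Residue fields are arbitrary here.

\begin{theorem}\label{noether}
Let $S=\Spec R$ be noetherian and let $Z=\Spec B$ be of finite type over $S$. Let $z$ be a closed point of a fiber $Z_s$, and let $n\geq\dim\sO_{Z_s,z}$. After base change to a Nisnevich neighbourhood of $s$, there exist $h\in B$ with $h(z)\neq0$ and a finite $S$-morphism $\Spec B_h\to\A^n_S$.
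\end{theorem}

\begin{remark}
With a Nisnevich neighbourhood of $z$ in place of $\Spec B_h$, such maps were obtained for equi-dimensional schemes over a Dedekind base in \cite[Theorem 10.2.2]{levine} and \cite[Theorem 4.1]{kai}, and for local complete intersections in \cite{dhky2}. Those proofs also use a divisor finite over the base to produce a map to $\P^1$. Obtaining such a map from the finiteness of $H^1$ is a classical device, familiar from the Zariski--Fujita theorem and from contractions of relative curves (see \cite[\S6.7]{blr} and \cite{schroeer}). In the version below the map sends the whole boundary to $\infty$, so any projective closure will do.
\end{remark}

The induction step is the following lemma.

\begin{lemma}\label{step}
Let $R$ be a noetherian ring, $B$ a finitely generated $R$-algebra, and $g\in B$ an element such that $B/gB$ is finite over $R$. Then there exist $h\in1+gB$ and $m\geq1$ such that $g^m/h:\Spec B_h\to\A^1_R$ is finite.
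\end{lemma}

\begin{proof}
Embed $C=\Spec B$ as a closed subscheme of some $\A^r_R$, and let $P$ be its scheme-theoretic closure in $\P^r_R$. Let $\sI\subset\sO_P$ be the ideal sheaf of the reduced boundary $P\setminus C$. The scheme $D=\Spec B/gB$ is finite over $R$, hence closed in $P$. So $P$ is covered by the open sets $C$ and $W=P\setminus D$, whose intersection is $\Spec B_g$. The Mayer--Vietoris sequence of $\sI$ contains
\[
B\oplus\Gamma(W,\sI)\longrightarrow B_g\xrightarrow{\ \delta\ }H^1(P,\sI).
\]
By (A) the last term is a noetherian $R$-module. Hence, for some $m\geq1$, the class $\delta(g^{-m})$ is an $R$-linear combination of the $\delta(g^{-j})$ with $0<j<m$. By exactness there are $r_j\in R$, $b\in B$ and $u\in\Gamma(W,\sI)$ such that
\[
u=g^{-m}+r_1g^{-m+1}+\dots+r_{m-1}g^{-1}+b\quad\text{in }B_g.
\]
Thus $u=h/g^m$ on $C\cap W$, where $h=1+r_1g+\dots+r_{m-1}g^{m-1}+bg^m$.

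Since $g^m$ and $h$ generate the unit ideal of $B$, the maps $[g^m:h]$ on $C$ and $[1:u]$ on $W$ are defined and glue to a morphism $P\to\P^1_R$, which is proper. It sends $P\setminus C$ into the section $\infty=[1:0]$, because $u$ vanishes there. The preimage of $\A^1_R=\P^1_R\setminus\infty$ is therefore exactly $\Spec B_h$. So $g^m/h:\Spec B_h\to\A^1_R$ is proper and affine, that is, finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noether}]
We use induction on $n$. If $n=0$, then $z$ is isolated in $Z_s$, and we take $h=(1,0)$ in the decomposition given by (B).

Let $n>0$. Choose $g\in B$ with $g(z)=0$ and $\dim\sO_{Z_s,z}/(g)\leq n-1$: take $g=0$ if $\sO_{Z_s,z}$ is artinian, and otherwise clear the denominator in one member of a system of parameters. Apply the induction hypothesis to $B/gB$. After a base change, and after inverting an element of $B$ which does not vanish at $z$, the ring $B/gB$ is a finite algebra over the polynomial ring $R'=R[t_1,\dots,t_{n-1}]$. Make $B$ an $R'$-algebra by lifting the images of the $t_i$. Lemma \ref{step}, applied over $R'$, gives $h\in1+gB$ and a finite morphism $\Spec B_h\to\A^1_{R'}=\A^n_S$. Finally $h(z)=1$, since $g(z)=0$.
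\end{proof}

\section{The presentation lemma over a base}\label{presentation}

We turn to Theorem \ref{main} and put $n=d-1$. Shrink $X$ so that $X=\Spec A$ and $Z=\Spec B$. Apply Theorem \ref{noether}, invert a lift of $h$ in $A$, and lift the coordinates of the finite map to $A$. We then have
\[
x_1,\dots,x_n\in A\quad\text{such that $B$ is a finite $R[x_1,\dots,x_n]$-module.}
\]
Neither $S$ nor $X$ will be changed again.

Let $K$ be an algebraic closure of $k(z)$. We write $X(K)$ and $Z(K)$ for the sets of closed points of $X_K=X\times_S\Spec K$ and of $Z_K$, and $\bar z\in Z(K)$ for the point given by $z$. For $y\in X(K)$, let $T^*_y$ be the cotangent space of $X_K$ at $y$, which has dimension $n+1$. The differential of a function $a$ at $y$ is written $\dd_ya\in T^*_y$. Given an $S$-morphism $\Psi:X\to\A^n_S$, put
\[
F=\{y\in Z(K)\mid\Psi(y)=\Psi(\bar z)\}.
\]

\begin{theorem}\label{general}
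There exist $\Psi=(\psi_1,\dots,\psi_n)\in A^n$ and $\nu\in A$ such that
\begin{itemize}
\item[(a)] $\Psi|_Z:Z\to\A^n_S$ is finite;
\item[(b)] $\dd_y\psi_1,\dots,\dd_y\psi_n,\dd_y\nu$ is a basis of $T^*_y$ for every $y\in F$;
\item[(c)] $\nu$ is injective on $F$.
\end{itemize}
\end{theorem}

Lemma \ref{finite} provides a family of finite maps, by a variant of Nagata's trick of adding high powers (compare \cite[\S5]{achinger}). Lemma \ref{bertini} selects a member of this family by a dimension count of the kind used in \cite[\S3]{colliot}.

Fix finitely many generators of the $R$-algebra $A$. Let $e_1,\dots,e_q$ be the monomials of degree at most two in these generators, and let $E\subset A$ be their $R$-span.

\begin{lemma}\label{finite}
There is an $N\geq1$ such that $B$ is finite over $R[\psi_1,\dots,\psi_n]$ whenever $\psi_i\in x_i^N+E$ for all $i$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_l$ generate $B$ as an $R[x_1,\dots,x_n]$-module, and let $B_{<p}$ be the $R$-span of the elements $x^\alpha b_\mu$ with $|\alpha|<p$. Choose $N\geq1$ such that all $e_jb_\mu$ lie in $B_{<N}$, and write $\psi_i=x_i^N+\varepsilon_i$ with $\varepsilon_i\in E$. If $x^\alpha=x_i^Nx^\beta$ as monomials, then
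\[
x^\alpha b_\mu=\psi_i\,x^\beta b_\mu-x^\beta\varepsilon_ib_\mu\ \in\ \psi_iB_{<|\alpha|}+B_{<|\alpha|}.
\]
By induction on $|\alpha|$, the finitely many $x^\alpha b_\mu$ with all $\alpha_i<N$ generate $B$ over $R[\psi_1,\dots,\psi_n]$.
\end{proof}

Fix such an $N$. For $\lambda\in K^q$ put $e_\lambda=\sum_j\lambda_je_j$, a function on $X_K$. We need two observations.
\begin{itemize}
\item[(i)] For $y\in X(K)$, the map $K^q\to T^*_y$, $\lambda\mapsto\dd_ye_\lambda$, is surjective, because the differentials of the generators span $T^*_y$. For $y'\neq y$ in $X(K)$, so is
\[
K^q\to K\times T^*_y,\qquad\lambda\mapsto\bigl(e_\lambda(y)-e_\lambda(y'),\ \dd_ye_\lambda\bigr).
\]
Indeed, some generator $a$ has $a(y)\neq a(y')$, and the image of $(a-a(y))^2$ spans $K\times0$.
\item[(ii)] A proper closed subset of an affine space over $K$ misses some point with coordinates in the image of $R$. Indeed, this image is infinite, since its fraction field is $k(s)$.
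\end{itemize}

\begin{lemma}\label{bertini}
There exist $\psi_i\in x_i^N+E$ such that $\dd_y\psi_1,\dots,\dd_y\psi_n$ are linearly independent for every $y\in F$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. For $c=(c_1,\dots,c_n)\in(K^q)^n$, let $\Psi_c:X_K\to\A^n_K$ have components $x_i^N+e_{c_i}$. Let $\Delta_y\subsetneq(T^*_y)^n$ be the closed set of linearly dependent tuples, and consider the closed subset
\[
\Sigma=\{(y,c)\mid\Psi_c(y)=\Psi_c(\bar z),\ \dd_y\Psi_c\in\Delta_y\}\subset Z_K\times\A^{nq}_K.
\]
For $y\neq\bar z$, the affine-linear map $c\mapsto(\Psi_c(y)-\Psi_c(\bar z),\dd_y\Psi_c)\in K^n\times(T^*_y)^n$ is surjective by (i). The fiber $\Sigma_y$ is the preimage of $0\times\Delta_y$, so $\dim\Sigma_y\leq nq-n-1$. For $y=\bar z$, the map $c\mapsto\dd_y\Psi_c$ is still surjective, so $\dim\Sigma_{\bar z}\leq nq-1$. As $\dim Z_K\leq n$, we get $\dim\Sigma<nq$. By (ii), some $c$ with coordinates in the image of $R$ lies outside the projection of $\Sigma$. A lift of $c$ to $R^{nq}$ gives the $\psi_i$.
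\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\Psi$ from Lemma \ref{bertini}. It satisfies (a) by Lemma \ref{finite}, so $F$ is finite. By (i), each of the finitely many conditions
\[
\dd_ye_\lambda\in\langle\dd_y\psi_1,\dots,\dd_y\psi_n\rangle\quad(y\in F),\qquad e_\lambda(y)=e_\lambda(y')\quad(y\neq y'\text{ in }F)
\]
on $\lambda$ defines a proper subspace of $K^q$. By (ii), some $\lambda\in R^q$ satisfies none of them. Put $\nu=\sum_j\lambda_je_j$.
\end{proof}

It remains to find $V$ and $U$. The argument is Gabber's, as in \cite[\S3]{colliot} and \cite[\S2]{ss}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Phi=(\Psi,\nu)$ from Theorem \ref{general}, so that (2) holds, and put $v=\Psi(z)$. Let $X_0\subset X$ be the open set where $\Phi$ is \'etale. Every point of $Z$ over $v$ is the image of a point of $F$, and so lies in $X_0$ by (b) and the Jacobian criterion \cite[17.11.2]{ega}.

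View $B$ as a finite algebra over $T=R[t_1,\dots,t_n]$ through $\Psi$. Let $Q$ be the cokernel of $T[t]\to B$, $t\mapsto\nu$; it is a finite $T$-module. The point $\Psi(\bar z)$ gives a map $T\to K$, and $B\otimes_TK$ is a product of finite local $K$-algebras indexed by $F$. By (b), the maximal ideal of the factor at $y$ is generated by $\nu-\nu(y)$. So this factor is the quotient of $K[t]$ by a power of $t-\nu(y)$. By (c) and the Chinese remainder theorem, $K[t]\to B\otimes_TK$ is surjective. Hence $Q\otimes_TK=0$, and $v\notin\Supp Q$ by Nakayama's lemma.

Since $\Psi|_Z$ is finite, it follows that
\[
V=\A^n_S\setminus\bigl(\Supp Q\cup\Psi(Z\setminus X_0)\bigr)
\]
is an open neighbourhood of $v$. By construction, $Z_V=Z\cap\Psi^{-1}(V)$ lies in $U_0=X_0\cap\Psi^{-1}(V)$, and $\Phi$ maps $Z_V$ isomorphically onto a closed subscheme $Y\subset\A^1_V$.

The closed subscheme $Y'=\Phi^{-1}(Y)\cap U_0$ of $U_0$ is \'etale over $Y$, with a section $Y\cong Z_V\hookrightarrow Y'$. A section of an \'etale morphism is an open immersion, so $Y'\setminus Z_V$ is closed in $U_0$. Let $U$ be its complement in $U_0$. Then $z\in U$, the map $\Phi$ is \'etale on $U$, and $Z\cap U=Z_V=Y'\cap U$ as schemes. This proves (1), (3), (4) and (5).
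\end{proof}

\begin{remark}
If $R$ is henselian local with closed point $s$, then every Nisnevich neighbourhood of $s$ has a section through its marked point. In that case Theorem \ref{main} holds without base change and is a Zariski local statement (compare \cite[Remark 2.3]{bk}). In general the base change is needed. Let $S=\Spec\mathbb C[t]$, let $X$ be the $(t,x)$-plane with the point $(1,-1)$ removed, and let $Z=\{x^2=t\}$. No open neighbourhood of $z=(1,1)$ in $Z$ is finite over an open subset of $S$.
\end{remark}

\end{document}
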